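\documentclass[11pt,a4paper,oneside,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\DKL}{D_{KL}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Err}{\mathcal{E}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The lower tail of the independence number]{The lower tail of the independence number\\ of a sparse random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We find the asymptotics of $\log \Pr(\alpha(G(n,p)) \le k)$ whenever $p$ is bounded away from one, $np \to \infty$, and $k$ falls short of the typical independence number by much more than $p^{-1}\log\log(np)$. The rate is the smaller of two costs: that of raising the edge probability uniformly and that of covering the vertices by $k$ cliques. When $p = n^{-\beta}$ with $0<\beta<1$, the two have the same order and the rate function has a first-order phase transition.

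  The main technical result produces nearly independent sets in every random graph whose relative entropy with respect to $G(n,p)$ is not too large. It also bounds the number of graphs with a given number of edges and a small independence number, and it gives an asymptotic form of Tur\'an's theorem in the complement of a sparse random graph.
\end{abstract}

\maketitle

\section{Introduction}

A graph may lack large independent sets for two quite different reasons. It may look like a random graph with many edges, so that every large set of vertices spans an edge by chance. Or its vertices may be covered by a few cliques, as in the extremal example for Tur\'an's theorem. The second way needs fewer edges, by a logarithmic factor, but it leaves almost no freedom in placing them. We prove that the cheaper of these two mechanisms determines the logarithm of the probability that the binomial random graph $G(n,p)$ has an unusually small independence number.

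Write $\ell(p) \coloneqq -\log(1-p)$. If $p$ is bounded away from one and $np \to \infty$, then with high probability $\alpha(G(n,p)) = (1+o(1))k_0$, where
\[
  k_0 \coloneqq \frac{2\log(np)}{\ell(p)}.
\]
For constant $p$, this follows from the second moment method, see~\cite{BolErd76}. In sparse graphs the second moment is too large, and Frieze~\cite{Fri90} obtained the result by combining it with a concentration inequality.

The lower tail of $\alpha(G(n,p))$ has been studied ever since Bollob\'as~\cite{Bol88} used it to find the chromatic number of dense random graphs. Krivelevich, Sudakov, Vu, and Wormald~\cite{KriSudVuWor03} proved that, for $p \gg n^{-2/5}(\log n)^{6/5}$, the independence number falls below its typical value by more than a suitable constant with probability at most $\exp(-cn^2/(k_0^4p))$, and that this exponent is correct up to logarithmic factors. An approach to the dense case through packings of cliques, proposed by Alon and Spencer, rested on a conjecture that was disproved by Acan and Kahn~\cite{AcaKah19}. Less is known for larger deviations and sparser graphs. For fixed $x$, Alon and Sudakov~\cite[Lemma~3.1]{AloSud07} used a greedy algorithm to bound the probability that $\alpha(G(n,p)) \le xk_0$ by $\exp(-n(np)^{1-3x})$. Recently, Wang and Zeng~\cite{WanZen26} proved a bound that is superexponentially small in $n$ for every $x<1$ and used it to determine the choice number of $G(n,p)$. We know of no earlier result that gives even the order of magnitude of $\log \Pr(\alpha(G(n,p)) \le xk_0)$ when $1/n \ll p \ll 1$.

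At the other extreme, when $p = \frac12$ and $k$ is small, estimating $\Pr(\alpha(G(n,p)) \le k)$ amounts to counting $K_{k+1}$-free graphs. Erd\H{o}s, Kleitman, and Rothschild~\cite{ErdKleRot76} did this for fixed $k$. Hypergraph containers have since been used to let $k$ grow~\cite{MouNenSte14, BalBusColLiuMorSha17}, up to order $\log n/\log\log n$ in the work of Balogh and Samotij~\cite{BalSam20}. The mean-field theory of nonlinear large deviations, see Chatterjee and Dembo~\cite{ChaDem16} and, for lower tails, Kozma and Samotij~\cite{KozSam23}, treats counts of fixed subgraphs. The difficulty in our problem is that the forbidden subgraph is huge: when $np$ grows slowly, it has almost linearly many vertices.

\subsection{New results}

We begin with deviations by a constant factor, for which the answer is most transparent.

\begin{thm}
  \label{thm:constant}
  Suppose that $1/n \ll p \ll 1$. For every fixed $x \in (0,1)$,
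  \[
    -\log \Pr\big(\alpha(G(n,p)) \le xk_0\big) = (1+o(1)) \cdot \frac{n^2p}{2x} \cdot \min\left\{x-1-\log x,\; \frac{\log(1/p)}{2\log(np)}\right\}.
  \]
\end{thm}

The first term in the minimum comes from raising the edge probability to $p/x$ and the second from planting cliques. The first is the smaller one when $np = n^{o(1)}$ and the second when $p = n^{-o(1)}$. If $p = n^{-\beta}$ with $\beta \in (0,1)$, they cross at the unique $x \in (0,1)$ satisfying $x-1-\log x = \beta/(2-2\beta)$, and there the derivative of the rate function jumps.

Theorem~\ref{thm:constant} is a special case of a formula that also covers smaller and larger deviations. Define
\[
  i_p(q) \coloneqq q\log\frac qp + (1-q)\log\frac{1-q}{1-p}
  \qquad\text{and}\qquad
  p_k \coloneqq 1-(k/n)^{2/k}.
\]
Thus $k\ell(p_k) = 2\log(n/k)$, and $p_k$ is roughly the density at which the typical independence number is $k$. Let
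\[
  \Phi_{n,p}(k) \coloneqq \frac{n^2}{2} \cdot \min\left\{i_p(p_k),\; \frac{\log(1/p)}{k}\right\}.
\]

\begin{thm}
  \label{thm:general}
  Let $\bar p<1$ be fixed. Suppose that $1/n \le p \le \bar p$ and that $k = o(n)$ is a positive integer with
  \begin{equation}
    \label{eq:gap}
    \gamma \coloneqq 2\log(n/k) - k\ell(p) \gg \log\log(n/k).
  \end{equation}
  Then
  \[
    -\log \Pr\big(\alpha(G(n,p)) \le k\big) = (1+o(1)) \cdot \Phi_{n,p}(k).
  \]
\end{thm}

\begin{remark}
  When $np \to \infty$, assumption~\eqref{eq:gap} holds for all $k \ge 1$ with $k_0-k \gg p^{-1}\log\log(np)$. This leaves out a window of relative width $O(\log\log(np)/\log(np))$ below $k_0$. The bounded deviations considered in~\cite{KriSudVuWor03} lie in that window, and we do not improve on what is known there.
\end{remark}

In the uniformly random graph $G(n,M)$ with $n$ vertices and $M$ edges, the density cannot be raised. Our next result shows that, when the average degree is $n^{o(1)}$, this makes a small independence number superexponentially unlikely in $M$.

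\begin{thm}
  \label{thm:GnM}
  For every $\eps \in (0,1)$, there is a $c>0$ with the following property. If $d \coloneqq 2M/n$ satisfies $1 \ll d \ll n$, then, for all large $n$,
  \[
    \Pr\left(\alpha(G(n,M)) \le (2-\eps)\frac{n\log d}{d}\right) \le \exp\left(-cM \cdot \min\left\{\frac{\log(n/d)}{\log d},\; d^c\right\}\right).
  \]
\end{thm}

Planting cliques shows that the exponent is optimal up to a constant factor once $d \ge (\log n)^{1/c}$, see \S\ref{sec:lower}.

In our last application, the extra edges are chosen by an adversary who sees the random graph. Questions of this type were raised by Sudakov and Vu~\cite{SudVu08} and studied further by Alon and Sudakov~\cite{AloSud10}, in connection with the chromatic number. Their arguments need $p \ge n^{-1/3+\delta}$, unless the added graph has bounded degree.

\begin{thm}
  \label{thm:Turan}
  For every $\eps \in (0,1)$, there is a $C$ with the following property. Suppose that $(\log n)^C/n \le p \ll 1$ and that $k \le (2-\eps)\log(np)/p$ is a positive integer. With high probability, every graph $F$ on the same vertex set with at most $(1-\eps)n^2/(2k)$ edges satisfies $\alpha(G(n,p) \cup F)>k$.
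\end{thm}

Since $n^2/(2k)$ edges suffice to cover the vertices by $k$ cliques, the random graph is of essentially no help to the adversary, even when it has far more edges than $F$.

\subsection{The main technical result}

By a \emph{random graph} we mean any random variable $Y$ whose values are graphs on a fixed vertex set, usually $[n] \coloneqq \{1,\dotsc,n\}$. We write $Y_e$ for the indicator that the pair $e$ is an edge and $I_p(Y)$ for the Kullback--Leibler divergence of $Y$ from $G(n,p)$. For $T \subseteq [n]$, let $\partial T$ be the set of pairs that meet $T$, let $Y_{\partial T} \coloneqq (Y_e)_{e \in \partial T}$, and define the random edge probabilities
\[
  q^T_e \coloneqq \Pr(Y_e = 1 \mid Y_{\partial T}), \qquad e \notin \partial T.
\]
Given edge probabilities $q = (q_e)$, call a set $S$ of vertices \emph{$(B,L)$-light for $q$} if
\[
  \ell(q_e) \le B \quad\text{for all pairs } e \subseteq S
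  \qquad\text{and}\qquad
  \sum_{u \in S \setminus \{v\}} \ell(q_{uv}) \le L \quad\text{for all } v \in S.
\]
If $q$ is constant and equal to $p$, then a $k$-element set is light with $L$ about $2\log(n/k)$ roughly when the first moment allows independent sets of size $k$. The next theorem says that, if light sets are common enough to appear in a small random sample of the vertices, then some of them are nearly independent in $Y$.

\begin{thm}
  \label{thm:main}
  For every $B \ge 1$, there is a $D_0$ with the following property. Let $m$ and $n$ be positive integers with $D \coloneqq n/m \ge D_0$ and let $\log D \le K \le D^{1/30}$. Suppose that $Y$ is a random graph on $[n]$ with $I_p(Y) \le Kn^2/m$ for some $p \in (0,1)$. Then there is a set $T \subseteq [n]$ with $|T| \le n/K$ for which the following holds.

  Let $X$ be a uniformly random $m$-element subset of $[n] \setminus T$, independent of $Y_{\partial T}$. Let $S \subseteq X$ be a function of $X$ and $Y_{\partial T}$ that is always $(B,\, 2\log D - 30\log K)$-light for $q^T$. Then the laws of $S$ and $Y$ have a coupling in which
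  \[
    \Ex\big[e(Y[S])\big] \le m/K.
  \]
\end{thm}

No monotonicity or symmetry of $Y$ is assumed.

\subsection{Lower bounds on the lower tail}

The easy half of Theorem~\ref{thm:general} comes from the two mechanisms described at the start. We state it separately.

\begin{prop}
  \label{prop:lower}
  Under the assumptions of Theorem~\ref{thm:general},
  \[
    -\log \Pr\big(\alpha(G(n,p)) \le k\big) \le (1+o(1)) \cdot \Phi_{n,p}(k).
  \]
\end{prop}

\subsection{Organisation of the paper}

Section~\ref{sec:outline} describes the proof and the origin of its ingredients. Section~\ref{sec:DKL} collects what we need about relative entropy. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and Proposition~\ref{prop:lower} in Section~\ref{sec:lower}. Theorems~\ref{thm:constant}--\ref{thm:Turan} are deduced in Section~\ref{sec:applications}.

\section{Proof outline}
\label{sec:outline}

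Consider Theorem~\ref{thm:constant}, and put $d \coloneqq np$ and $k \coloneqq \lfloor xk_0 \rfloor$. Let $Y$ be $G(n,p)$ conditioned on $\alpha \le k$, so that $I_p(Y)$ is the quantity we wish to estimate. Assuming that it is too small, we shall find an independent set in $Y$ with more than $k$ vertices.

\subsection{Reduction to a nearly product measure}

We reveal all edges that meet a small set $T$ and restrict $Y$ to a random set $U$ of $n/(\log d)^{C}$ further vertices. An entropy increment argument shows that $Y[U]$ is then close to the product measure with marginals $q^T$. Its divergence from that measure, per pair of vertices, is smaller than the original divergence per pair by a large power of $\log d$. Passing to $U$ costs little, because the size of the largest independent set depends only logarithmically on the number of vertices.

This step is a version, for blocks of vertices, of the argument that Kozma and Samotij~\cite[Section~3]{KozSam23} use to make the three edges of a triangle nearly independent. It is related to the pinning lemmas of~\cite{Mon08, RagTan12, CojKrzPerZde18}.

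\subsection{Independent sets in a nearly product measure}

The remaining divergence is still much larger than $k$, which is the scale on which Frieze's concentration argument works. We therefore plant many independent sets at once in the product measure, so many that they cover an inverse polylogarithmic fraction of all pairs. A second moment estimate for just two sets shows that this hardly changes the distribution. (For a related use of planting and the second moment, see~\cite{MosNilSunZad22}.) We then couple the planted graph with $Y[U]$ one pair at a time, following Marton~\cite{Mar96}. The discrepancies are shared among all the planted sets, so a typical one spans only $o(k)$ edges of $Y$.

\subsection{The variational problem}

It remains to find light sets. The marginals $q^T$ are arbitrary, apart from the bound $\Ex \sum_e i_p(q^T_e) \le I_p(Y)$. Pairs with $q^T_e$ close to one must be avoided altogether, whereas the others matter only on average. The argument of Motzkin and Straus~\cite{MotStr65}, applied with edge weights proportional to $i_p(q^T_e)$, deals with both kinds at once. In particular, it shows that mixing the two mechanisms gains nothing.

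\section{The Kullback--Leibler divergence}
\label{sec:DKL}

\subsection{Preliminaries}

For probability measures $\mu$ and $\nu$ on a finite set, let $\DKL(\mu \,\|\, \nu) \coloneqq \sum_x \mu(x)\log(\mu(x)/\nu(x))$. We use the same notation for random variables with these laws. Entropy is denoted by $H(\cdot)$ and mutual information by $I(\cdot\,;\cdot)$; their standard properties can be found in~\cite[Chapter~2]{CovTho06}. Since the divergence of $\mu$ from the measure proportional to $\ee^f\nu$ is nonnegative,
\begin{equation}
  \label{eq:variational}
  \Ex_\mu[f] \le \DKL(\mu \,\|\, \nu) + \log \Ex_\nu[\ee^f]
\end{equation}
for every function $f$, which may equal $-\infty$ outside the support of $\mu$.

If $W$ is a random vector of zeros and ones, $I_p(W)$ denotes its divergence from a vector of independent Bernoulli variables with mean $p$. We write $I_p(W \mid Z)$ for the expected divergence of the conditional law of $W$ given $Z$. Then
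\begin{align}
  I_p(W,W' \mid Z) &= I_p(W \mid Z) + I_p(W' \mid W,Z), \label{eq:chain}\\
  I_p(W \mid Z,Z') - I_p(W \mid Z) &= I(W;Z' \mid Z) \in [0,H(Z')]. \label{eq:conditioning}
\end{align}
It follows that, for every random graph $Y$ and every $T \subseteq [n]$,
\begin{equation}
  \label{eq:marginals}
  \Ex\bigg[\sum_{e \notin \partial T} i_p(q^T_e)\bigg] = \sum_{e \notin \partial T} I_p(Y_e \mid Y_{\partial T}) \le I_p(Y).
\end{equation}
Finally, if $Y$ is $G(n,p)$ conditioned on an event $\cA$, then $I_p(Y) = -\log\Pr(\cA)$.

\subsection{Divergence between Bernoulli variables}

Let $\psi(t) \coloneqq (1+t)\log(1+t)-t$ for $t \ge -1$. This function is nonnegative and, for $0 \le u \le 1-p$,
\begin{equation}
  \label{eq:psi}
  i_p(p+u) = p\,\psi\left(\frac up\right) + (1-p)\,\psi\left(-\frac{u}{1-p}\right).
\end{equation}
By concavity of the logarithm, $\psi(t) = \int_0^t \log(1+s)\,ds \ge \frac t2\log(1+t)$ for $t \ge 0$, and hence
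\begin{equation}
  \label{eq:quadratic}
  i_p(p+u) \ge \frac u2\log\left(1+\frac up\right) \ge \frac{u^2}{2}\log\frac1p.
\end{equation}

\begin{lemma}
  \label{lem:ip}
  For all $\eta \in (0,1)$ and $\bar p<1$, there are $c \in (0,1)$ and $B \ge 1$ such that the following hold for all $p \in (0,\bar p]$ and $q \in [0,1]$.
  \begin{enumerate}[label=(\roman*)]
  \item\label{item:ip-1}
    If $p<q' \le 1$ and $i_p(q) \le (1-\eta)i_p(q')$, then $q-p \le (1-c)(q'-p)$.
  \item\label{item:ip-2}
    If $i_p(q) \le (1-\eta)\log(1/p)$, then
    \[
      \ell(q) \le \min\left\{B,\; \ell(p) + \frac{(q-p)_+}{1-p} + \frac{B\,i_p(q)}{\log(1/p)}\right\}.
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  For $\rho \in (0,1)$, the function $t \mapsto \psi(\rho t)/\psi(t)$ extends continuously to the compact interval $[-1,\infty]$, with values $\rho^2$ at $0$ and $\rho$ at $\infty$. As $\rho$ increases to $1$, these functions increase to $1$ pointwise, and hence uniformly, by Dini's theorem. By~\eqref{eq:psi}, there is thus a $c = c(\eta)$ such that $i_p(p+(1-c)u) \ge (1-\eta)i_p(p+u)$ for all $p$ and $u$. Since $i_p$ is strictly increasing on $[p,1]$, this gives~\ref{item:ip-1}.

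  For~\ref{item:ip-2}, let $s \coloneqq (q-p)_+/(1-p)$. As $i_p(1) = \log(1/p)$, part~\ref{item:ip-1} gives $s \le 1-c$. Therefore $\ell(q) \le \ell(p)+\ell(s) \le \ell(\bar p)+\log(1/c)$. Moreover, by~\eqref{eq:quadratic},
  \[
    \ell(s) \le \frac{s}{1-s} \le s+\frac{s^2}{c} \le s + \frac{2}{c(1-\bar p)^2} \cdot \frac{i_p(q)}{\log(1/p)}. \qedhere
  \]
\end{proof}

\subsection{Conditioning on a set of vertices}

Let $G(U,q)$ be the random graph on $U$ that contains each pair $e$ independently with probability $q_e$. For a random graph $Y$ on $[n]$ and disjoint sets $T, U \subseteq [n]$, define
\[
  \Err(T,U) \coloneqq \Ex\Big[\DKL\big(\mathcal{L}(Y[U] \mid Y_{\partial T}) \,\big\|\, G(U,q^T)\big)\Big],
\]
where $\mathcal{L}(\,\cdot \mid \cdot\,)$ denotes the conditional law. The proof of the next lemma adapts~\cite[Section~3]{KozSam23}.

\begin{lemma}
  \label{lem:pinning}
  Let $Y$ be a random graph on $[n]$, let $p \in (0,1)$, and let $N \ge 2$ and $J \ge 1$ be integers with $JN \le n/2$. There is a set $T$ with $|T| \le JN$ such that a uniformly random $N$-element set $U \subseteq [n] \setminus T$ satisfies
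  \[
    \Ex\big[\Err(T,U)\big] \le \frac{4N^2}{Jn^2} \cdot I_p(Y).
  \]
\end{lemma}

\begin{proof}
  For $0 \le t \le n-2$, let $\varphi(t)$ be the average of $I_p(Y_e \mid Y_{\partial T})$ over all $t$-element sets $T$ and all pairs $e \notin \partial T$. The function $\varphi$ is nonnegative and, by~\eqref{eq:conditioning}, nondecreasing. By~\eqref{eq:marginals}, $\varphi(JN) \le I_p(Y)/\binom{n-JN}{2}$. Hence some $t \in \{0,N,\dotsc,(J-1)N\}$ satisfies
  \[
    \varphi(t+N)-\varphi(t) \le \frac{I_p(Y)}{J\binom{n-JN}{2}}.
  \]
  Fix disjoint $T$ and $U$ of sizes $t$ and $N$, and list the pairs in $U$ as $e_1,e_2,\dotsc$. Every pair in $U$ other than $e$ meets $U \setminus e$. By the chain rule and~\eqref{eq:conditioning},
  \begin{align*}
    \Err(T,U) &= \sum_j I\big(Y_{e_j};Y_{e_1},\dotsc,Y_{e_{j-1}} \mid Y_{\partial T}\big)\\
    &\le \sum_{e \subseteq U} \Big(I_p\big(Y_e \mid Y_{\partial(T \cup (U \setminus e))}\big) - I_p\big(Y_e \mid Y_{\partial T}\big)\Big).
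  \end{align*}
  The average of the last sum over $T$ and $U$ is $\binom N2(\varphi(t+N-2)-\varphi(t))$. Since $\binom N2/\binom{n-JN}{2} \le 4N^2/n^2$, some $T$ has the required property.
\end{proof}

\section{Finding nearly independent sets}
\label{sec:main}

We now prove Theorem~\ref{thm:main}. In \S\ref{sec:overlap} and \S\ref{sec:key}, we fix a finite set $U$ and deterministic edge probabilities $q$ on it. We abbreviate $\ell_e \coloneqq \ell(q_e)$ and $\ell[S] \coloneqq \sum_{e \subseteq S}\ell_e$, so that $S$ is independent in $G(U,q)$ with probability $\exp(-\ell[S])$. We also fix $B \ge 1$ and a number $\sigma>0$ that is sufficiently small in terms of $B$, and put
\[
  \Lambda \coloneqq \log(1/\sigma)
  \qquad\text{and}\qquad
  L \coloneqq 2\Lambda-4\log\Lambda.
\]
In these two subsections, \emph{light} means $(B,L)$-light for $q$, and the constants $C_1, C_2$ depend only on $B$. A random set $S \subseteq U$ is \emph{$\sigma$-spread} if $\Pr(W \subseteq S) \le \sigma^{|W|}$ for every $W \subseteq U$.

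\subsection{A second moment estimate}
\label{sec:overlap}

It is important that the following bound is quadratic in $\sigma$.

\begin{lemma}
  \label{lem:overlap}
  If $S$ is $\sigma$-spread and $S'$ is a fixed light set, then
  \[
    \log\Ex\big[\exp(\ell[S \cap S'])\big] \le C_1\sigma^2\Lambda|S'|.
  \]
\end{lemma}

\begin{proof}
  For a set $\Gamma$ of pairs in $S'$, let $V(\Gamma)$ be the set of vertices it covers and let
  \[
    w(\Gamma) \coloneqq \sigma^{|V(\Gamma)|}\prod_{e \in \Gamma}(\ee^{\ell_e}-1).
  \]
  Expand the product $\prod_{e \subseteq S \cap S'}(1+(\ee^{\ell_e}-1))$ and take expectations. Since $S$ is spread and $w$ is multiplicative over components,
  \[
    \Ex\big[\exp(\ell[S \cap S'])\big] \le \sum_\Gamma w(\Gamma) \le \exp\bigg(\sum_{\Gamma \ne \emptyset \text{ connected}} w(\Gamma)\bigg).
  \]
  Every connected graph has a spanning tree and $\ee^x-1 \le x\ee^x$. Thus the connected $\Gamma$ with a given vertex set $W$ of size $j \ge 2$ contribute at most
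  \[
    \sigma^j\exp(\ell[W])\sum_{\tau}\prod_{e \in \tau}\ell_e,
  \]
  where $\tau$ runs over the spanning trees of $W$. As $S'$ is light, $\ell[W] \le \min\{Bj^2,Lj\}/2$. Each $j$-vertex tree in $S'$ is an embedding of one of at most $4^{j-1}$ rooted plane trees. Embedding the vertices one at a time, starting from the root, shows that the sum of $\prod_{e \in \tau}\ell_e$ over all such trees is at most $|S'|(4L)^{j-1}$. It is therefore enough to prove that
  \[
    \sum_{j \ge 2}\sigma^j(8\Lambda)^{j-1}\exp\big(\min\{Bj^2,Lj\}/2\big) \le C_1\sigma^2\Lambda.
  \]
  The terms with $j \le 5$ sum to at most $16\ee^{13B}\sigma^2\Lambda$. If $6 \le j \le \Lambda/B$, then $\exp(Bj^2/2) \le \sigma^{-j/2}$, so the $j$th term is at most $(8\Lambda\sqrt\sigma)^j$. These terms sum to at most $2(8\Lambda)^6\sigma^3 \le \sigma^2$. Finally, $\sigma\ee^{L/2} = \Lambda^{-2}$, so the $j$th term is always at most $(8/\Lambda)^j$, and the terms with $j>\Lambda/B$ sum to at most $2(8/\Lambda)^{\Lambda/B} \le \sigma^2$.
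\end{proof}

\subsection{The key lemma}
\label{sec:key}

\begin{lemma}
  \label{lem:key}
  Let $S \subseteq U$ be a $\sigma$-spread random set that is always light and has at most $m$ elements, and let $Y$ be a random graph on $U$. For every $\theta \in [\sigma,1]$, the laws of $S$ and $Y$ have a coupling in which
  \[
    \Ex\big[e(Y[S])\big] \le C_2\left(\frac{\sigma^2}{\theta^3} \cdot \DKL\big(Y \,\|\, G(U,q)\big) + \theta\Lambda m\right).
  \]
\end{lemma}

\begin{proof}
  Write $Q$ for the law of $G(U,q)$; we may assume that $\DKL(Y \,\|\, Q)$ is finite. Let $R \coloneqq \lfloor\theta^2/\sigma^2\rfloor$ and let $\mathbf S = (S_1,\dotsc,S_R)$ consist of independent copies of $S$. For a pair $e$, let $N_e$ be the number of indices $i$ with $e \subseteq S_i$. Let $Y'$ be obtained from an independent copy of $G(U,q)$ by deleting all pairs with $N_e>0$. We first show that
  \begin{equation}
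    \label{eq:planted}
    \DKL(Y' \,\|\, Q) \le C_1R\theta^2\Lambda m.
  \end{equation}

  Given $\mathbf S$, the law of $Y'$ is $Q$ conditioned on an event of probability at least $\exp(-\sum_i\ell[S_i])$. Hence
  \begin{equation}
    \label{eq:planted-1}
    \DKL(Y' \,\|\, Q) + I(\mathbf S;Y') = \Ex\big[\DKL(\mathcal{L}(Y' \mid \mathbf S) \,\|\, Q)\big] \le R \cdot \Ex\big[\ell[S]\big].
  \end{equation}
  Since the $S_i$ are independent, $I(\mathbf S;Y') \ge \sum_i I(S_i;Y') = R \cdot I(S_1;Y')$. To bound the last quantity, let $f(W,y) \coloneqq \ell[W]$ if $W$ is an independent set of the graph $y$, and $f(W,y) \coloneqq -\infty$ otherwise. Let $S'$ be a further copy of $S$, independent of $(\mathbf S,Y')$. Given $S'$ and $\mathbf S$, the set $S'$ is independent in $Y'$ with probability $\exp(-\sum_{e \subseteq S' : N_e = 0}\ell_e)$. Applying Lemma~\ref{lem:overlap} conditionally on $S'$, we get
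  \[
    \Ex\big[\ee^{f(S',Y')}\big] = \Ex\bigg[\exp\bigg(\sum_{e \subseteq S' : N_e>0}\ell_e\bigg)\bigg] \le \Ex\bigg[\prod_{i=1}^R\exp(\ell[S_i \cap S'])\bigg] \le \exp(C_1R\sigma^2\Lambda m).
  \]
  The set $S_1$ is always independent in $Y'$, and $I(S_1;Y')$ is the divergence of $(S_1,Y')$ from $(S',Y')$. As $R\sigma^2 \le \theta^2$, inequality~\eqref{eq:variational} gives
  \[
    I(S_1;Y') \ge \Ex\big[\ell[S]\big] - C_1\theta^2\Lambda m.
  \]
  Together with~\eqref{eq:planted-1}, this proves~\eqref{eq:planted}.

  Next, we couple $Y'$ with $Y$. Order the pairs in $U$ and let $(\xi_e)$ be independent and uniform on $[0,1]$. Generate both graphs pair by pair, as follows. Let $a_e$ be the conditional probability that $Y'_e = 1$ given the earlier coordinates of $Y'$, and let $b_e$ be the conditional probability that $Y_e = 1$ given the earlier coordinates of $Y$. Put $e$ in $Y'$ if $\xi_e \le a_e$, and put it in $Y$ if $\xi_e \le b_e$. At the end, sample $\mathbf S$ from its conditional law given $Y'$, using fresh randomness.

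  A pair with $q_e = 1$ lies in no light set, and a pair with $q_e = 0$ is almost surely not in $Y$. In both cases $N_eY_e = 0$, so from now on all sums run over the pairs with $0<q_e<1$. By the chain rule,
  \begin{equation}
    \label{eq:chain-ab}
    \sum_e\Ex\big[i_{q_e}(a_e)\big] = \DKL(Y' \,\|\, Q)
    \qquad\text{and}\qquad
    \sum_e\Ex\big[i_{q_e}(b_e)\big] = \DKL(Y \,\|\, Q).
  \end{equation}
  Given $\mathbf S$ and the other coordinates of $Y'$, the probability that $Y'_e = 1$ is either $0$ or $q_e$, so $a_e \le q_e$. If $N_e>0$, then $Y'_e = 0$ and, since $e$ lies in a light set, $1-a_e \ge \ee^{-B}$. On this event, conditionally on $Y'$, on $\mathbf S$, and on the earlier uniform variables (which determine $b_e$), the variable $\xi_e$ is uniform on $(a_e,1]$. Consequently,
  \begin{equation}
    \label{eq:discrepancy}
    \Ex[N_eY_e] \le \ee^B \cdot \Ex\big[N_e(b_e-a_e)_+\big].
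  \end{equation}

  For Bernoulli variables, \eqref{eq:variational} implies that $tz \le i_{q_e}(z)+q_e(\ee^t-1)$ for all real $t$ and all $z \in [0,1]$. We use this with $(t,z) = (\theta N_e,b_e)$ and with $(t,z) = (-\theta N_e,a_e)$ and add the results. The right-hand side of the sum is nonnegative, so
  \begin{equation}
    \label{eq:pointwise}
    \theta N_e(b_e-a_e)_+ \le i_{q_e}(b_e)+i_{q_e}(a_e)+2q_e\big(\cosh(\theta N_e)-1\big).
  \end{equation}
  Since $\theta \le 1$, comparing power series gives $2(\cosh(\theta N_e)-1) \le 2\theta^2(\cosh N_e-1) \le \theta^2(\ee^{N_e}-1)$. The variable $N_e$ is binomial with mean $R \cdot \Pr(e \subseteq S) \le R\sigma^2 \le 1$, and so
  \[
    \Ex\big[\ee^{N_e}-1\big] \le \exp\big((\ee-1)\Ex[N_e]\big)-1 \le 5R \cdot \Pr(e \subseteq S).
  \]
  Further, $\sum_e q_e\Pr(e \subseteq S) \le \Ex[\ell[S]] \le \Lambda m$. Summing over $e$ and using \eqref{eq:planted} and \eqref{eq:chain-ab}--\eqref{eq:pointwise}, we obtain
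  \[
    \theta\sum_{i=1}^R\Ex\big[e(Y[S_i])\big] = \theta\sum_e\Ex[N_eY_e] \le \ee^B\Big(\DKL(Y \,\|\, Q)+(C_1+5)R\theta^2\Lambda m\Big).
  \]
  Since $R \ge \theta^2/(2\sigma^2)$, the pair $(S_i,Y)$ is the required coupling for some $i$.
\end{proof}

\subsection{The argument}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Note that $K \ge \log D_0$, so $K$ is as large as we wish. Let $T$ be the set given by Lemma~\ref{lem:pinning} with
  \[
    N \coloneqq \lceil n/K^{13}\rceil
    \qquad\text{and}\qquad
    J \coloneqq \lfloor K^{12}/2\rfloor;
  \]
  then $|T| \le JN \le n/K$. Put $\sigma \coloneqq m/N$ and $\theta \coloneqq K^{-3}$, so that $\sigma \le K^{13}/D \le \theta$. The number $\Lambda = \log(1/\sigma)$ satisfies $\log D-13\log K \le \Lambda \le \log D \le K$, whence
  \[
    2\Lambda-4\log\Lambda \ge 2\log D-30\log K.
  \]

  We may generate $X$ by first choosing a uniformly random $N$-element set $U \subseteq [n] \setminus T$ and then a uniformly random $m$-element subset of $U$. Condition on $U$ and $Y_{\partial T}$. Then $q^T$ is fixed, and $S$ is $\sigma$-spread, because $X$ is. Thus Lemma~\ref{lem:key} couples the conditional laws of $S$ and $Y[U]$. We sample the rest of $Y$ from its conditional law given $Y_{\partial T}$ and $Y[U]$. Averaging over $U$ and $Y_{\partial T}$ yields a coupling of $S$ and $Y$ with
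  \[
    \Ex\big[e(Y[S])\big] \le C_2\left(K^9 \cdot \frac{m^2}{N^2} \cdot \frac{4N^2}{Jn^2} \cdot \frac{Kn^2}{m} + \frac{\Lambda m}{K^3}\right) \le \frac{13C_2m}{K^2} \le \frac mK. \qedhere
  \]
\end{proof}

\section{Lower bounds for the lower tail}
\label{sec:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
  Let $\cA$ be the set of graphs on $[n]$ with independence number at most $k$ and let $P \coloneqq \Pr(G(n,p) \in \cA)$. Partition $[n]$ into $k$ parts of size at most $\lceil n/k\rceil$. There are at most $n^2/(2k)$ pairs inside the parts, and a graph that contains all of them lies in $\cA$. Hence $-\log P \le \frac{n^2}{2k}\log(1/p)$.

  For the other bound, let $D \coloneqq n/k$ and define $p'$ by $k\ell(p') = 2\log(D\log D)$. The expected number of independent sets of size $k+1$ in $G(n,p')$ is at most $(\ee/\log D)^{k+1} = o(1)$, so $G(n,p') \in \cA$ with probability $1-o(1)$. Applying~\eqref{eq:variational} to $\log(1/P)$ times the indicator of $\cA$ gives
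  \begin{equation}
    \label{eq:tilt}
    (1-o(1))\log(1/P) \le \binom n2 i_p(p')+\log 2.
  \end{equation}
  By~\eqref{eq:gap}, $\ell(p')-\ell(p) = (1+o(1))(\ell(p_k)-\ell(p))$. Since the inverse of $\ell$ is concave, $p'-p \le (1+o(1))(p_k-p)$, and Lemma~\ref{lem:ip}\ref{item:ip-1} shows that $i_p(p') \le (1+o(1))i_p(p_k)$. Finally, $p_k-p = \Omega(1/k)$ and $kp \le 2\log D$, so the first inequality in~\eqref{eq:quadratic} gives $n^2i_p(p_k) = \Omega(nD/\log D)$. The term $\log 2$ in~\eqref{eq:tilt} is therefore negligible.
\end{proof}

The first construction also works in $G(n,M)$. If $n^2/k \le M$, then this graph contains all pairs inside the parts with probability at least $(M/n^2)^{n^2/(2k)}$. This justifies the comment after Theorem~\ref{thm:GnM}.

\section{Applications}
\label{sec:applications}

All our applications go through the following criterion, which combines Theorem~\ref{thm:main} with a weighted form of Tur\'an's theorem.

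\begin{prop}
  \label{prop:criterion}
  Let $\eps \in (0,1)$ and $B \ge 1$. Suppose that $k$ is a positive integer, that $n/k$ is sufficiently large in terms of $\eps$ and $B$, and that $\log(n/k) \le K \le (n/k)^{1/100}$. Let $Y$ be a random graph on $[n]$ with $I_p(Y) \le Kn^2/k$ for some $p \in (0,1)$. Then there is a set $T$ with $|T| \le n/K$ and the following property. If there are numbers $a,b \ge 0$ and nonnegative weights $(A_e)_{e \notin \partial T}$, which may depend on $Y_{\partial T}$, such that
  \begin{enumerate}[label=(\alph*)]
  \item\label{item:total}
    $\Ex\big[\sum_e A_e\big] \le (1-\eps)n^2/(2k)$,
  \item\label{item:pair}
    $\ell(q^T_e) \le \min\{B,\, a+bA_e\}$ whenever $A_e<1$, and
  \item\label{item:budget}
    $ak+(1+\eps)b \le 2\log(n/k)-100\log K$,
  \end{enumerate}
  then $\alpha(Y)>k$ with positive probability.
\end{prop}

\begin{proof}
  Let $m \coloneqq \lceil 4/\eps\rceil k$. As $K$ is large, $I_p(Y) \le K^2n^2/m$, and we may apply Theorem~\ref{thm:main} with $K^2$ in place of $K$. Let $T$ and $X$ be as in that theorem. Every pair lies in $X$ with probability at most $m^2/(n-|T|)^2$. By~\ref{item:total} and Markov's inequality, with probability at least $\eps/3$,
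  \begin{equation}
    \label{eq:good-sample}
    \frac{2}{m^2}\sum_{e \subseteq X}A_e \le \frac{1-\eps/2}{k}.
  \end{equation}
  We claim that, whenever~\eqref{eq:good-sample} holds, $X$ has a subset $S$ of size $\lceil(1+1/K)k\rceil$ that is $(B,\,2\log(n/m)-60\log K)$-light for $q^T$.

  Let $\bar A_e \coloneqq \min\{A_e,1\}$ and consider the quadratic form
  \[
    \sum_{v \in X}y_v^2+2\sum_{\{u,v\} \subseteq X}\bar A_{uv}y_uy_v
  \]
  on probability vectors $y$. Let $\mu$ be its minimum and let $y$ be a minimiser whose support $W$ is as small as possible. Testing with the uniform vector and using~\eqref{eq:good-sample}, we get $\mu \le (1-\eps/4)/k$. By optimality, $y_v+\sum_{u \ne v}\bar A_{uv}y_u = \mu$ for all $v \in W$. If $\bar A_{uv} = 1$ for some $u,v \in W$, then moving all the mass of $u$ to $v$ would leave the form unchanged and shrink the support. Thus $A_e<1$ for all $e \subseteq W$. The vector $z \coloneqq (1+\eps/4)ky$ has sum $(1+\eps/4)k$ and satisfies
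  \[
    z_v+\sum_{u \in W \setminus \{v\}}A_{uv}z_u \le 1 \qquad\text{for all } v \in W.
  \]

  Form $W' \subseteq W$ by keeping each $v$ independently with probability $z_v$, and put
  \[
    Z_v \coloneqq \sum_{u \in W' \setminus \{v\}}\min\{B,bA_{uv}\}.
  \]
  This variable is independent of the event $v \in W'$, has mean at most $b$, and has variance at most $Bb$. By Chebyshev's inequality,
  \[
    \Pr\big(Z_v>(1+\eps)b+\log K\big) \le \frac{Bb}{(\eps b+\log K)^2} \le \frac{B}{4\eps\log K}.
  \]
  Hence, for some outcome, at least $(1+\eps/5)k$ vertices $v \in W'$ have $Z_v \le (1+\eps)b+\log K$. Let $S$ consist of $\lceil(1+1/K)k\rceil$ of them. By~\ref{item:budget}, $ak \le 2\log(n/k) \le 2K$, so $a(|S|-1) \le ak+2$. By~\ref{item:pair} and~\ref{item:budget}, all pairs in $S$ have $\ell(q^T_e) \le B$ and, for each $v \in S$,
  \[
    \sum_{u \in S \setminus \{v\}}\ell(q^T_{uv}) \le ak+2+Z_v \le 2\log(n/k)-99\log K+2 \le 2\log(n/m)-60\log K.
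  \]
  This proves the claim.

  Fix such an $S$ for each value of $(X,Y_{\partial T})$ that satisfies~\eqref{eq:good-sample}, and let $S \coloneqq \emptyset$ otherwise. Theorem~\ref{thm:main} provides a coupling with $\Ex[e(Y[S])] \le m/K^2$. Deleting one endpoint of each edge shows that $\alpha(Y) \ge |S|-e(Y[S])$. If $\alpha(Y) \le k$ held almost surely, we would therefore have $\Ex[e(Y[S])] \ge \eps k/(3K)$. This is impossible when $K$ is large.
\end{proof}

In the three proofs below, $n$ is assumed to be sufficiently large.

\begin{proof}[Proof of Theorems~\ref{thm:constant} and~\ref{thm:general}]
  We start with Theorem~\ref{thm:general}. Let $Y$ be $G(n,p)$ conditioned on $\alpha \le k$ and fix $\eta \in (0,\frac12)$. In view of Proposition~\ref{prop:lower}, it suffices to derive a contradiction from
  \[
    I_p(Y) \le (1-2\eta)\Phi_{n,p}(k).
  \]
  Let $c$ and $B$ be given by Lemma~\ref{lem:ip}, and put $\eps \coloneqq \min\{\eta,c/2\}$, $D \coloneqq n/k$, and $K \coloneqq (\log D)^3$. Since $1/n \le p<p_k \le 2(\log D)/k$, we have $p_k/p \le D^2$ and
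  \[
    I_p(Y) \le \frac{n^2}{2}p_k\log\frac{p_k}{p} \le \frac{2n^2(\log D)^2}{k} \le \frac{Kn^2}{k}.
  \]
  Let $T$ be given by Proposition~\ref{prop:criterion} and define
  \[
    \kappa \coloneqq (1-\eta)\min\big\{k\,i_p(p_k),\,\log(1/p)\big\}
    \qquad\text{and}\qquad
    A_e \coloneqq i_p(q^T_e)/\kappa.
  \]
  Condition~\ref{item:total} follows from~\eqref{eq:marginals}, as $(1-2\eta)/(1-\eta) \le 1-\eps$.

  Let $q^* \in (p,p_k)$ be the solution of $i_p(q^*) = \kappa/k$ and set
  \[
    b_0 \coloneqq \frac{\kappa}{(1-p)\,i_p'(q^*)}
    \qquad\text{and}\qquad
    a_0 \coloneqq \frac{q^*-p}{1-p}-\frac{b_0}{k}.
  \]
  The convex function $i_p$ lies above its tangent at $q^*$, which means that
  \[
    \frac{q-p}{1-p} \le a_0+b_0 \cdot \frac{i_p(q)}{\kappa} \qquad\text{for all } q \in [0,1].
  \]
  Taking $q = p$ shows that $a_0 \ge 0$, so we may replace $q-p$ by $(q-p)_+$ here. Since $\kappa \le (1-\eta)\log(1/p)$, Lemma~\ref{lem:ip}\ref{item:ip-2} now gives~\ref{item:pair} with $a \coloneqq \ell(p)+a_0$ and $b \coloneqq b_0+B$.

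  Finally, by Lemma~\ref{lem:ip}\ref{item:ip-1} and the convexity of $\ell$,
  \[
    a_0k+b_0 = k \cdot \frac{q^*-p}{1-p} \le (1-c)k \cdot \frac{p_k-p}{1-p} \le (1-c)k\big(\ell(p_k)-\ell(p)\big) = (1-c)\gamma.
  \]
  In particular, $b_0 \le \gamma$, and so
  \[
    ak+(1+\eps)b \le k\ell(p)+(1-c+\eps)\gamma+2B \le 2\log D-c\gamma/2+2B.
  \]
  By~\eqref{eq:gap}, $\gamma \gg \log K$, so~\ref{item:budget} holds. Thus $\alpha(Y)>k$ with positive probability, contrary to the definition of $Y$.

  To deduce Theorem~\ref{thm:constant}, take $k \coloneqq \lfloor xk_0\rfloor$. Then $\log(n/k) = (1+o(1))\log(np)$ and $k\ell(p) = (2x+o(1))\log(np)$, so~\eqref{eq:gap} holds and $p_k = (1+o(1))p/x$. By~\eqref{eq:psi},
  \[
    i_p(p_k) = (1+o(1)) \cdot \frac px \cdot (x-1-\log x),
    \qquad\text{whereas}\qquad
    \frac{\log(1/p)}{k} = (1+o(1)) \cdot \frac px \cdot \frac{\log(1/p)}{2\log(np)}. \qedhere
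  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GnM}]
  Let $c \coloneqq \eps/2000$ and put
  \[
    p \coloneqq M\Big/\binom n2,
    \qquad
    k \coloneqq \left\lfloor(2-\eps)\frac{n\log d}{d}\right\rfloor,
    \qquad
    K \coloneqq (n/k)^{\eps/1000}.
  \]
  Then $\log(n/k) = (1+o(1))\log d$ and $M \le (n^2/k)\log d$. Suppose that the asserted inequality fails, and let $Y$ be $G(n,p)$ conditioned on having exactly $M$ edges and $\alpha \le k$. Since $M$ is the most likely number of edges, $\Pr(e(G(n,p)) = M) \ge n^{-2}$. Therefore
  \[
    I_p(Y) \le cM \cdot \min\left\{\frac{\log(n/d)}{\log d},\; d^c\right\}+2\log n \le \frac{n^2}{k} \cdot \min\big\{2c\log(1/p),\,K\big\}.
  \]
  Let $B$ be given by Lemma~\ref{lem:ip} with $\eta = \bar p = \frac12$, apply Proposition~\ref{prop:criterion} with $\eps/16$ in place of $\eps$, and define
  \[
    A_e \coloneqq \left(1-\frac\eps8\right)\frac{q^T_e}{kp}+\frac{2\,i_p(q^T_e)}{\log(1/p)}.
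  \]
  As $\Ex[\sum_e q^T_e] \le M \le n^2p/2$, inequality~\eqref{eq:marginals} gives $\Ex[\sum_eA_e] \le (1-\eps/8+8c)n^2/(2k)$, which implies~\ref{item:total}. Suppose that $A_e<1$. Then Lemma~\ref{lem:ip}\ref{item:ip-2} applies to $q^T_e$. Together with the inequality $\ell(q) \le q/(1-p)$, valid for $q \le p$, it yields $\ell(q^T_e) \le \min\{B,\,q^T_e/(1-p)+BA_e\}$. So~\ref{item:pair} holds with $a \coloneqq 0$ and
  \[
    b \coloneqq \frac{kp}{(1-p)(1-\eps/8)}+B.
  \]
  Finally, $(1+\eps/16)b \le (2-\eps/2)\log(n/k)$, which gives~\ref{item:budget}. The conclusion of Proposition~\ref{prop:criterion} contradicts the definition of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Turan}]
  Let $C \coloneqq 1000/\eps$, $D \coloneqq n/k$, and $K \coloneqq (\log n)^2$. Since $D \ge np/(2\log(np))$, we have $\log D \ge (1-o(1))\log(np)$ and $100\log K \le (\eps/4)\log D$. Let $\cA$ be the event that some $F$ with at most $(1-\eps)n^2/(2k)$ edges satisfies $\alpha(G(n,p) \cup F) \le k$. We shall derive a contradiction from $\Pr(\cA) \ge \ee^{-n}$.

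  Let $G$ be $G(n,p)$ conditioned on $\cA$, so that $I_p(G) \le n$. Choose $F$ uniformly among the graphs that witness $\cA$ and share no edge with $G$, and let $Y \coloneqq G \cup F$. The law of $F$ is invariant under permutations of $[n]$. Every random graph $F'$ on $[n]$ satisfies
  \begin{equation}
    \label{eq:entropy-F}
    H(F') \le 2\log n \cdot \Ex[e(F')]+1,
  \end{equation}
  because its divergence from $G(n,n^{-2})$ is nonnegative. Since $Y$ and $F$ determine $G$, we have $H(G)-H(Y) \le H(F)$, and so
  \[
    I_p(Y) = I_p(G)+H(G)-H(Y)+\Ex[e(F)]\log\frac{1-p}{p} \le n+1+3\log n \cdot \Ex[e(F)] \le \frac{Kn^2}{k}.
  \]
  Let $T$ be given by Proposition~\ref{prop:criterion}, with $\eps/3$ in place of $\eps$ and $B \coloneqq \log(3/\eps)$.

  We first check that $Y_{\partial T}$ says little about the rest of $G$. By symmetry, the expected number of edges of $F$ that meet $T$ is at most $|T| \cdot n/k \le n^2/(kK)$. Let $r_e \coloneqq \Pr(G_e = 1 \mid Y_{\partial T})$. As $Y_{\partial T}$ is a function of $G_{\partial T}$ and $F_{\partial T}$, it follows from \eqref{eq:chain}, \eqref{eq:conditioning}, and~\eqref{eq:entropy-F} that
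  \begin{equation}
    \label{eq:G-marginals}
    \Ex\bigg[\sum_{e \notin \partial T}i_p(r_e)\bigg] \le I_p\big((G_e)_{e \notin \partial T} \mid G_{\partial T},F_{\partial T}\big) \le I_p(G)+H(F_{\partial T}) = o(n^2/k).
  \end{equation}

  Put $p' \coloneqq (1+\eps/10)p$ and
  \[
    A_e \coloneqq \frac{(q^T_e-p')_+}{1-\eps/2}.
  \]
  By convexity, $i_p(r) \ge i_p'(p')(r-p')_+ \ge \log(1+\eps/10)(r-p')_+$ for every $r \in [0,1]$. Since $q^T_e = r_e+\Pr(F_e = 1 \mid Y_{\partial T})$, estimate~\eqref{eq:G-marginals} gives
  \[
    \Ex\bigg[\sum_eA_e\bigg] \le \frac{\Ex[e(F)]+o(n^2/k)}{1-\eps/2} \le \left(1-\frac\eps3\right)\frac{n^2}{2k},
  \]
  which is~\ref{item:total}. If $A_e<1$, then $q^T_e \le 1-\eps/3$. As $\ell' \le 3/\eps$ on $[0,1-\eps/3]$, condition~\ref{item:pair} holds with $a \coloneqq \ell(p')$ and $b \coloneqq 3/\eps$. Lastly,
  \[
    ak \le (2-\eps)(1+\eps/10+o(1))\log(np) \le (2-\eps/2)\log D,
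  \]
  which gives~\ref{item:budget}. Hence $\alpha(Y)>k$ with positive probability, contrary to the choice of $F$.
\end{proof}

\end{document}
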